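\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\MG}{\mathcal{G}}
\newcommand{\MR}{\mathcal{R}}
\newcommand{\SE}{\mathsf{E}}
\newcommand{\SF}{\mathsf{F}}
\newcommand{\BI}{{\boldsymbol{i}}}
\newcommand{\BJ}{{\boldsymbol{j}}}
\newcommand{\BE}{\mathbf{e}}
\newcommand{\TT}{\widetilde{T}}
\DeclareMathOperator{\HOM}{Hom}
\DeclareMathOperator{\END}{End}
\DeclareMathOperator{\DF}{\mathsf{df}}
\DeclareMathOperator{\SUPP}{\mathsf{supp}}
\DeclareMathOperator{\SOC}{\mathsf{Soc}}
\DeclareMathOperator{\HEAD}{\mathsf{Cosoc}}
\DeclareMathOperator{\GR}{\mathsf{gr}}
\DeclareMathOperator{\SH}{\mathsf{sh}}
\DeclareMathOperator{\EV}{\mathsf{ev}}
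\DeclareMathOperator{\SYM}{\mathsf{Sym}}

\title{Blocks and centers of cyclotomic Hecke-Clifford superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{Tsu}, Tsuchioka showed that the cyclotomic Hecke-Clifford superalgebras at a primitive
$4l$-th root of unity categorify the integrable highest weight modules of type $D^{(2)}_l$, and he
expected the weight spaces to be the blocks. We prove this for all cyclotomic quiver Hecke
superalgebras, in every symmetrizable type. We also decide exactly when the centers of the cyclotomic
Hecke-Clifford superalgebras consist of symmetric polynomials in all ranks. In type $D^{(2)}_l$ this
happens if and only if the highest weight is odd at both ends of the Dynkin diagram.
\end{abstract}

\maketitle

\section{Introduction}

Once a tower of Hecke algebras is known to categorify a highest weight module, two finer questions
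arise. Are the weight spaces the blocks? Does the center consist of the symmetric polynomials in the
Jucys-Murphy elements? For the Ariki-Koike algebras with $q\ne1$ both answers are positive. The blocks
were found by Lyle and Mathas~\cite{LM}. The center was found by Francis and Graham~\cite{FG} at level
one, and recently by Hu, Mathas, Shi and Webster~\cite{HMSW} at all levels, using quiver varieties.
The degenerate case is due to Brundan~\cite{Br}.

We answer both questions for Hecke-Clifford superalgebras. Let $F$ be an algebraically closed field
of characteristic different from $2$, and let $q\in F^\times$ satisfy $q^4\ne1$. Let $\MH_n$ be the
affine Hecke-Clifford superalgebra of Jones and Nazarov~\cite{JN}, and let
$\MH^f_n=\MH_n/\langle f(X_1)\rangle$ be a cyclotomic quotient (see \S\ref{hc_def}). The symmetric
polynomials in $X_1+X_1^{-1},\dots,X_n+X_n^{-1}$ form a subalgebra $S^f_n$ of the supercenter
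$Z(\MH^f_n)$. The previous results are as follows.

\vspace*{0.15cm}

\noindent(1) The Grothendieck groups and branching graphs of suitable towers $\{\MH^f_n\}_{n\geq0}$
are the integrable highest weight modules and their crystals. The type is $A^{(2)}_{2l}$ when $q$ has
order $2l+1$~\cite{BK}, and $D^{(2)}_l$ when $q$ has order $4l$~\cite[Theorem 1.1]{Tsu}. A footnote in
the introduction of \cite{Tsu} records the expectation that the weight spaces are the blocks.

\vspace*{0.15cm}

\noindent(2) Kang, Kashiwara and Tsuchioka~\cite{KKT} related every $\MH^f_n$ to cyclotomic quiver
Hecke superalgebras $R^\Lambda(\beta)$. Kang, Kashiwara and Oh~\cite{KKO1,KKO2} proved the
categorification theorem for these in all symmetrizable types. Hu and Shi~\cite{HS1} showed that
$R^\Lambda(\beta)$ is indecomposable when $\beta$ is a sum of distinct simple roots.

\vspace*{0.15cm}

\noindent(3) Ruff~\cite{Ruf} determined the even centers and the blocks of the cyclotomic Sergeev
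superalgebras, which are the degenerate versions of $\MH^f_n$, at odd level. Li and Shi studied the
cocenters of these superalgebras~\cite{LS1}, and Frobenius forms on $\MH^f_n$ and on
$R^\Lambda(\beta)$~\cite{LS2,LS3}.

\vspace*{0.15cm}

Put $q(i)=2(q^{2i+1}+q^{-2i-1})/(q+q^{-1})$. We say that $\varepsilon\in\{1,-1\}$ is \emph{linked} to
$f$ if $b+b^{-1}=\varepsilon q(i)$ for some root $b$ of $f$ and some $i\in\Z$.

\begin{Thm}\label{main}
Let $q^4\neq1$ and let $f$ be any polynomial as in \S\ref{hc_def}.
\begin{enumerate}
\item Two irreducible $\MH^f_n$-supermodules lie in the same block if and only if $S^f_n$ acts on them
by the same character.
\item We have $Z(\MH^f_n)=S^f_n$ for all $n$ if and only if each $\varepsilon\in\{1,-1\}$ linked to $f$
is a root of $f$ of odd multiplicity. If this condition fails, then for infinitely many $n$ there is
an even central element outside $S^f_n$.
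\item If both $1$ and $-1$ are roots of odd multiplicity and $\deg f=2r$, then
\[
\sum_{n\geq0}\dim Z(\MH^f_n)\,u^n=\prod_{k\text{ odd}}\frac1{(1-u^k)^{r+1}}
\prod_{k\text{ even}}\frac1{(1-u^k)^{r-1}}.
\]
\end{enumerate}
\end{Thm}

In the setting of \cite[Theorem 1.1]{Tsu} this takes the following form.

\begin{Cor}\label{typeD}
Let $q$ be a primitive $4l$-th root of unity with $l\geq2$. Let $\lambda$ be a dominant integral weight
of $D^{(2)}_l$ of positive level, and put $\MH^\lambda_n=\MH^f_n$ for
\[
f=(X-1)^{\lambda(h_0)}(X+1)^{\lambda(h_{l-1})}\prod_{i=1}^{l-2}(X^2-q(i)X+1)^{\lambda(h_i)}.
\]
\begin{enumerate}
\item The weight space decomposition of the Grothendieck group of $\{\MH^\lambda_n\}_{n\geq0}$ is its
block decomposition.
\item We have $Z(\MH^\lambda_n)=S^f_n$ for all $n$ if and only if $\lambda(h_0)$ and
$\lambda(h_{l-1})$ are both odd.
\item For $\lambda=\Lambda_0$, the equality fails at $n=2l$.
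\end{enumerate}
\end{Cor}

The case $f=X-1$ is Olshanski's finite Hecke-Clifford superalgebra~\cite{Ols}. Thus the analogue of
the Francis-Graham theorem holds for it in all ranks exactly when $q$ is not a root of unity of order
divisible by $4$.

Theorem \ref{main} (1) is a special case of the next result.

\begin{Thm}\label{degree0}
Let $R^\Lambda(\beta)\ne0$ be a cyclotomic quiver Hecke superalgebra of any symmetrizable type, over
any field (of characteristic different from $2$ if there is an odd vertex). Its supercenter vanishes in
negative degrees and is one-dimensional in degree zero. In particular, $R^\Lambda(\beta)$ is a single
block.
\end{Thm}

When all vertices are even, $R^\Lambda(\beta)$ is a cyclotomic Khovanov-Lauda-Rouquier algebra. Then
the vanishing is due to Shan, Varagnolo and Vasserot~\cite{SVV}, and the assertion in degree zero is
their conjecture. To our knowledge it was known only in special cases; see \cite{HS2} for a survey and
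\cite[Theorem A]{HMSW} for recent progress.

We do not determine the whole center of $\MH^f_n$ when the condition in Theorem \ref{main} (2) fails.
Nor do we settle the center conjecture for cyclotomic Khovanov-Lauda-Rouquier algebras of general type.

\vspace*{0.25cm}

\noindent\textbf{Organization of the paper}
In \S\ref{prelim} we fix conventions and prove a connectivity property of weight spaces. In
\S\ref{quiver} we prove Theorem \ref{degree0} and construct central elements which are not symmetric
polynomials. In \S\ref{hc} we recall the Hecke-Clifford superalgebras. In \S\ref{calc} we compute
their centers when $1$ and $-1$ have odd multiplicity. Theorem \ref{main} and Corollary \ref{typeD} are
proved in \S\ref{final}.

\section{Preliminaries}\label{prelim}

\subsection{Superalgebras and supermodules}
The supercenter $Z(A)$ of a superalgebra $A$ is spanned by the homogeneous $z$ with
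$za=(-1)^{|z||a|}az$ for all homogeneous $a$. The blocks of $A$ correspond to the primitive even
central idempotents. The notation $[a,b]$ always means $ab-ba$.

For graded supermodules, $\HOM$ is the sum of the homogeneous components of all degrees and both
parities. We write $vM$ for $M$ with its grading raised by one, and $\dim_v$ for graded dimension.
For an $(A,A)$-superbimodule $X$, the space $\HOM(A,X)$ of superbimodule maps is the supercentralizer
of $A$ in $X$. Parity shifts do not change graded dimensions, and we omit them from isomorphisms.

\subsection{Lie theory}
Let $(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix with Weyl group $W$, and let
$(\alpha_i,\alpha_j)=d_ia_{ij}$ with $d_i\in\Z_{>0}$. We abbreviate $\langle h_i,\mu\rangle$ to
$\mu_i$. Fix a dominant integral weight $\Lambda$. Let $V$ be the irreducible module with highest weight
vector $v_\Lambda$ of weight $\Lambda$, and let $\langle\,,\rangle$ be its Shapovalov form. From now on
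a \emph{weight} means a weight of $V$. Put
\[
\DF(\Lambda-\beta)=(\Lambda,\beta)-\tfrac12(\beta,\beta).
\]
This function is $W$-invariant and is non-negative on weights~\cite[Proposition 11.4]{Kac}. It satisfies
\begin{align}\label{defect}
\DF(\mu-\alpha_i)=\DF(\mu)+d_i(\mu_i-1).
\end{align}

\begin{Lem}\label{descend}
Let $\nu>\mu$ be weights, with $\mu$ dominant. Then $\nu_i>0$ for some $i\in\SUPP(\nu-\mu)$.
\end{Lem}

\begin{proof}
Put $\gamma=\nu-\mu$ and $K=\SUPP\gamma$, and suppose that $\nu_i\leq0$ for all $i\in K$. Then
$(\alpha_i,\gamma)\leq0$ for $i\in K$, and hence for all $i\in I$. In
\[
0\geq(\nu,\gamma)=(\Lambda,\gamma)+(\nu-\Lambda,\gamma)
\]
both summands are non-negative, so both vanish. Therefore $\Lambda_i=0$ for $i\in K$, and $a_{ij}=0$
for $i\in K$ and $j\in\SUPP(\Lambda-\mu)\setminus K$. In a monomial $f_{j_n}\cdots f_{j_1}v_\Lambda$ of
weight $\mu$, the rightmost $f_i$ with $i\in K$ thus commutes with the factors to its right and kills
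$v_\Lambda$. This gives $V_\mu=0$, a contradiction.
\end{proof}

\begin{Prop}\label{connected}
Let $\mu\ne\Lambda$ be a dominant weight and let $J=\{i\in I\mid V_{\mu+\alpha_i}\ne0\}$. Join
$i,j\in J$ by an edge if $\langle f_iV_{\mu+\alpha_i},f_jV_{\mu+\alpha_j}\rangle\ne0$. The resulting
graph is connected.
\end{Prop}

\begin{proof}
A \emph{chain} from a weight $\nu>\mu$ is a sequence of weights from $\nu$ to $\mu$ in which each step
subtracts a simple root. Its \emph{end} is the $j\in J$ such that the last step subtracts $\alpha_j$.
Every $j\in J$ is the end of a chain from $\Lambda$. So it suffices to show that chains from $\nu$
exist and that their ends lie in one component. We use induction on the height of $\nu-\mu$, the case
of height one being clear.

Choose $i$ as in Lemma \ref{descend}. Then $\nu-\alpha_i\geq\mu$ is a weight, so chains through
$\nu-\alpha_i$ exist, and their ends lie in one component. Consider a chain through $\nu-\alpha_k$ with
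$k\ne i$. Since $(\nu-\alpha_k)_i>0$, the element $\nu'=\nu-\alpha_k-\alpha_i\geq\mu$ is a weight.

If $\nu'\ne\mu$, then a chain from $\nu'$ extends both to $\nu-\alpha_i$ and to $\nu-\alpha_k$. The
induction hypothesis for these two weights completes the step.

If $\nu'=\mu$, we must join $i$ and $k$. For $x,x'\in V_\nu$ we have
\[
\langle f_kf_ix,\,f_if_kx'\rangle=\langle e_if_ix,\,e_kf_kx'\rangle.
\]
By $\mathfrak{sl}_2$-theory, $e_if_i$ is bijective on $V_\nu$ because $\nu_i>0$. Also $e_kf_k$ is
non-zero on $V_\nu$, because $\nu$ and $\nu-\alpha_k$ are both weights. As the form is non-degenerate,
the right hand side is non-zero for some $x$ and $x'$.
\end{proof}

Paths which descend from $\Lambda$ through positive values of $\nu_i$ also underlie the piecewise
dominant sequences of \cite{HS2}.

\section{Cyclotomic quiver Hecke superalgebras}\label{quiver}

\subsection{Induction and restriction}
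Let $I=I_{\rm even}\sqcup I_{\rm odd}$, with $a_{ij}$ even whenever $i$ is odd. Let $R^\Lambda(\beta)$
be the cyclotomic quiver Hecke superalgebra of \cite[Definition 3.1, \S3.7]{KKT}, for any choice of
the homogeneous polynomials $Q_{ij}$. It is finite-dimensional. It is generated by idempotents $e(\BI)$,
indexed by the words $\BI=(i_1,\dots,i_n)$ of content $\beta$, together with $x_1,\dots,x_n$ and
$\tau_1,\dots,\tau_{n-1}$. The element $x_ke(\BI)$ has degree $2d_{i_k}$ and parity $|i_k|$. The element
$\tau_ke(\BI)$ has degree $-(\alpha_{i_k},\alpha_{i_{k+1}})$ and parity $|i_k||i_{k+1}|$. Theorem
\ref{degree0} is unaffected by field extension, so we take the ground field $F$ algebraically closed.

Write $R_\mu=R^\Lambda(\Lambda-\mu)$, and write $1_\mu$ for its regular superbimodule. Let $\BE_i$ be
the sum of the $e(\BI)$ whose last letter is $i$. There is a unital homomorphism
$R_\mu\to\BE_iR_{\mu-\alpha_i}\BE_i$, and its image supercommutes with the last dot $x=x_n\BE_i$. Put
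$\SF_i1_\mu=R_{\mu-\alpha_i}\BE_i$ and $1_\mu\SE_i=\BE_iR_{\mu-\alpha_i}$. Juxtaposition denotes the
tensor product of superbimodules, so that $\SE_i\SF_i1_\mu=\BE_iR_{\mu-\alpha_i}\BE_i$. Put
$v_i=v^{d_i}$. We use the following known results.

\begin{Thm}\label{known}
\begin{enumerate}
\item We have
$\dim e(\BI)R_\mu e(\BJ)=\langle f_{i_n}\cdots f_{i_1}v_\Lambda,f_{j_n}\cdots f_{j_1}v_\Lambda\rangle$.
In particular $R_\mu\ne0$ if and only if $\mu$ is a weight. The classes $[R_\mu e(\BI)]$ span the
Grothendieck group of graded projective $R_\mu$-supermodules over $\Q(v)$.
\item There are isomorphisms of graded superbimodules
\begin{align*}
\SE_i\SF_i1_\mu&\cong v_i^{-2}\SF_i\SE_i1_\mu\oplus\textstyle\bigoplus_{k=0}^{\mu_i-1}v_i^{2k}1_\mu
&&(\mu_i\geq0),\\
v_i^{-2}\SF_i\SE_i1_\mu&\cong\SE_i\SF_i1_\mu\oplus\textstyle\bigoplus_{k=1}^{-\mu_i}v_i^{-2k}1_\mu
&&(\mu_i\leq0).
\end{align*}
In the first one, the summand $v_i^{2k}1_\mu$ is $R_\mu x^k$.
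\item $\SF_i1_\mu$ is left adjoint to $1_\mu\SE_i$, with unit and counit of degree zero. It is also right
adjoint to $1_\mu\SE_i$, with unit of degree $2d_i(\mu_i-1)$ and counit of the opposite degree.
\item If $i$ is odd and $\mu_i>0$, then the component of $x^{\mu_i}$ in $R_\mu x^{\mu_i-1}$ is zero.
\end{enumerate}
\end{Thm}

Parts (1) and (2) are in \cite{KKO1,KKO2}; see also \cite[Theorem 1.1]{HS1}. They give an action of the
Kac-Moody $2$-supercategory~\cite[\S16]{BK2}, and (3) is then \cite[Proposition 6.2]{BE}; see also
\cite[\S2]{LS3}. For $I_{\rm odd}=\emptyset$, in any characteristic, see \cite{KK,Kas}. The coefficient in
(4) is a non-zero scalar multiple of the odd bubble of \cite{BE}. The odd bubble slides through all
strands~\cite[\S1]{BE}, and it is zero in $R_\Lambda=F$ by parity. Hence it is zero on every
$R_\mu e(\BI)=\SF_{i_n}\cdots\SF_{i_1}1_\Lambda$, which gives (4).

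\subsection{The center in non-positive degrees}
Put $\zeta_\mu=\dim_vZ(R_\mu)$. For an $(R_\mu,R_\mu)$-superbimodule $X$, put
$c(X)=\dim_v\HOM(1_\mu,X)$. Taking mates under the two adjunctions gives
\begin{align}\label{cyclic}
c(\SF_iY1_{\mu-\alpha_i})=v_i^{2(\mu_i-1)}c(Y\SF_i1_\mu),\qquad
c(Y'\SE_i1_{\mu-\alpha_i})=v_i^{2(\mu_i-1)}c(\SE_iY'1_\mu)
\end{align}
for all superbimodules $Y$ and $Y'$ for which these products are defined. The next lemma is a numerical
form of the Lie algebra action on centers used in \cite{SVV}.

\begin{Lem}\label{weyl}
We have $\zeta_{s_i\mu}=\zeta_\mu$.
\end{Lem}

\begin{proof}
Consider the split Grothendieck ring of finite-dimensional graded superbimodules over
$\bigoplus_kR_{\mu+k\alpha_i}$, modulo parity shifts and with scalars extended to $\Q(v)$. Let
$\mathcal{K}$ be the subalgebra generated by the finitely many idempotents $[1_\nu]$ and by
\[
e=\sum_\nu[\SE_i1_\nu],\qquad f=\sum_\nu v_i^{1-\nu_i}[\SF_i1_\nu].
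\]
By Theorem \ref{known} (2), $\mathcal{K}$ is a quotient of $U_{v_i}(\mathfrak{sl}_2)$. It is
finite-dimensional because $e$ and $f$ are nilpotent. By complete reducibility, it is a product of
endomorphism algebras of irreducible modules.

By (\ref{defect}) and (\ref{cyclic}), the functional
$[X]\mapsto\sum_\nu v^{-2\DF(\nu)}c(1_\nu X1_\nu)$ is a trace on $\mathcal{K}$. It is therefore a linear
combination of irreducible characters, and so it takes the same value on $[1_\mu]$ and
$[1_{s_i\mu}]$. Finally, $\DF(s_i\mu)=\DF(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree0}]
We prove $\zeta_\mu\in1+v\Z[v]$ for every weight $\mu$, by induction on the height of $\Lambda-\mu$. The
case $\mu=\Lambda$ is clear. By Lemma \ref{weyl} we may assume that $\mu$ is dominant. Let $J$ be as in
Proposition \ref{connected}, so that $1=\sum_{i\in J}\BE_i$ in $R_\mu$.

Fix $i\in J$ and put $a_\nu=c(\SE_i\SF_i1_\nu)$. If $\nu=\mu+k\alpha_i$ with $k\geq1$, then
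$\nu_i\geq2$. Theorem \ref{known} (2) and (\ref{cyclic}) give
\[
a_\nu=(1+v_i^2+\cdots+v_i^{2(\nu_i-1)})\zeta_\nu+v_i^{2\nu_i}a_{\nu+\alpha_i}.
\]
Descending induction on $k$ yields $a_{\mu+\alpha_i}\in1+v\Z[v]$. So the part of degree $\leq0$ of the
supercentralizer of $R_{\mu+\alpha_i}$ in $\BE_iR_\mu\BE_i$ is $F\BE_i$.

Let $z\in Z(R_\mu)$ be homogeneous of degree $\leq0$. Then $z=\sum_{i\in J}c_i\BE_i$ with $c_i\in F$. As
$z$ is central, $c_i=c_j$ whenever $\BE_iR_\mu\BE_j\ne0$. By Theorem \ref{known} (1), this holds whenever
$i$ and $j$ are joined in the graph of Proposition \ref{connected}. Hence $z$ is a scalar. It follows
that $Z(R_\mu)$ is local, so $R_\mu$ is a single block.
\end{proof}

\subsection{Central elements in the socle}
In this subsection we assume that
\begin{align}\label{parity}
\text{$d_j=1$ for all odd $j$, and $d_j$ is even for all even $j$.}
\end{align}
Then every $(\alpha_j,\alpha_k)$ is even. In a monomial lying in $e(\BI)R_\mu e(\BI)$, the number of
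crossings between two given distinct colors is even. It follows that an element of degree $2k$ in
$e(\BI)R_\mu e(\BI)$ has parity $k\bmod2$.

\begin{Lem}\label{socle}
Suppose that $\DF(\mu)$ is even and $e(\BI)\ne0$ in $R=R_\mu$. Then there is an even central element
$z\in\SOC R$ with $ze(\BI)\ne0$.
\end{Lem}

\begin{proof}
Iterating the second adjunction gives natural isomorphisms
\[
\HOM_R(M,Re(\BJ))\cong v^{2\DF(\mu)}(e(\BJ)M)^*.
\]
So $R$ is self-injective, and its left and right socles agree. Taking $M$ irreducible, we get
$[\SOC P]=v^{2\DF(\mu)}[\HEAD P]$ for $P=Re(\BJ)$. By Theorem \ref{known} (1), the same holds for every
graded projective $P$.

Let $e$ be a primitive idempotent in the degree zero part of $e(\BI)Re(\BI)$. It is even, and $eRe$ is
local with residue field $F$. By the above there is a non-zero $\omega\in e(\SOC R)e$ of degree
$2\DF(\mu)$, and $\omega$ is even. The bimodule map $Re\otimes eR\to R$, $a\otimes b\mapsto a\omega b$,
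factors through $\END_F(L)$, where $L=\HEAD Re$. The image $z$ of the identity of $L$ is even and
central, and $ze=\omega$.
\end{proof}

Let $D_\mu\subseteq R_\mu$ be the subalgebra generated by the $e(\BI)$, the $x_ke(\BI)$ with $i_k$ even,
and the $x_k^2e(\BI)$ with $i_k$ odd.

\begin{Prop}\label{extra}
Let $i$ be odd and let $\nu$ be a weight. Suppose that $\nu_i$ is positive and even, that $\DF(\nu)$ is
odd, and that $\nu+\alpha_i$ is not a weight. Then $R=R_{\nu-\alpha_i}$ has an even central element
outside $D_{\nu-\alpha_i}$.
\end{Prop}

\begin{proof}
Put $N=\nu_i$. Since $R_{\nu+\alpha_i}=0$, Theorem \ref{known} (2) says that $\BE_iR\BE_i$ is a free
$R_\nu$-module with basis $1,x,\dots,x^{N-1}$. Write $x^N=\sum_{k<N}b_kx^k$, where $b_k\in R_\nu$ has
parity $k$. Comparing $x\cdot x^N$ with $x^N\cdot x$ gives $\sum_{k\text{ odd}}b_kx^{k+1}=0$. As
$b_{N-1}=0$ by Theorem \ref{known} (4), all $b_k$ with $k$ odd vanish. Hence
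\[
A=R_\nu\oplus R_\nu x^2\oplus\cdots\oplus R_\nu x^{N-2}
\]
is a subalgebra, and it contains $D_{\nu-\alpha_i}\BE_i$. Left multiplication by $x$ is injective on $A$.

By (\ref{defect}), $\DF(\nu-\alpha_i)$ is even. Lemma \ref{socle} gives an even central $z\in\SOC R$ with
$z\BE_i\ne0$. The element $x$ is nilpotent and normalizes $\BE_iR\BE_i$, so it lies in the radical of
$R$. Thus $xz=0$, and $z\BE_i\notin A$.
\end{proof}

\section{Cyclotomic Hecke-Clifford superalgebras}\label{hc}

\subsection{Definition}\label{hc_def}
We return to the field $F$ and the parameter $q$ of the introduction, and put $\xi=q-q^{-1}\ne0$.

\begin{Def}
The superalgebra $\MH_n$ has commuting invertible even generators $X_1,\dots,X_n$, anticommuting odd
generators $C_1,\dots,C_n$ with $C_j^2=1$, and even generators $T_1,\dots,T_{n-1}$ satisfying the braid
relations. The other relations are
\[
T_i^2=\xi T_i+1,\quad C_jX_j=X_j^{-1}C_j,\quad T_iC_i=C_{i+1}T_i,\quad
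(T_i+\xi C_iC_{i+1})X_iT_i=X_{i+1},
\]
together with the requirements that $C_j$ commute with $X_k$ for $k\ne j$, and that $T_i$ commute with
$C_j$ and $X_j$ for $j\ne i,i+1$.
\end{Def}

Let $f=\sum_{k=0}^da_kX^k$ be monic of degree $d\geq1$, with $a_k=a_0a_{d-k}$ for all $k$. The
quotient $\MH^f_n=\MH_n/\langle f(X_1)\rangle$ has dimension $(2d)^nn!$~\cite[Theorem 3.6]{BK}.

Write $T=T_n$, $K=C_nC_{n+1}$ and $\TT=T+\xi K$. The relations give $T^{-1}=T-\xi$,
$\TT^{-1}=\TT-\xi$ and
\begin{align}\label{easy}
TC_{n+1}=C_nT-\xi(C_n-C_{n+1}),\qquad TX_{n+1}=X_nT+\xi(1-K)X_{n+1}.
\end{align}
By induction on $a\geq1$, they also give
\begin{align}
X_{n+1}^aT^{-1}&=TX_n^a+\xi\sum_{b=1}^{a-1}X_n^{a-b}X_{n+1}^b
+\xi\sum_{b=0}^{a-1}X_n^{b-a}X_{n+1}^bK,\label{pos}\\
X_{n+1}^{-a}\TT&=TX_n^{-a}-\xi\sum_{b=0}^{a-1}X_n^{b-a}X_{n+1}^{-b}
-\xi\sum_{b=1}^{a-1}X_n^{a-b}X_{n+1}^{-b}K.\label{neg}
\end{align}

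\subsection{The Kang-Kashiwara-Tsuchioka isomorphism}\label{kkt_section}
In \cite[\S4]{KKT}, the set $I=F$ of possible eigenvalues of $X_k+X_k^{-1}$ is made into a Dynkin
diagram whose odd vertices are $2$ and $-2$. The component of $2\varepsilon$ is
$\{\varepsilon q(i)\mid i\in\Z\}$. It has type $B_\infty$, $A^{(2)}_{2l}$ or $D^{(2)}_l$ according as
$q^2$ has order $\infty$, $2l+1$ or $2l$. In each case it satisfies (\ref{parity}).

Define $\Lambda$ by letting $\Lambda_{b+b^{-1}}$ be the multiplicity of $b$ as a root of $f$. A
character of $S^f_n$ is a multiset of $n$ eigenvalues, that is, a sum $\beta$ of $n$ simple roots. Let
$\MH^f_n[\beta]$ be the corresponding direct factor of $\MH^f_n$. The following is
\cite[Theorems 3.13, 4.4 and Corollary 4.8]{KKT}.

\begin{Thm}\label{kkt}
For suitable $Q_{ij}$, there are an even idempotent $e^\dagger$ which generates $\MH^f_n[\beta]$ as a
two-sided ideal, and an isomorphism of superalgebras
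\[
e^\dagger\MH^f_n[\beta]e^\dagger\cong R^\Lambda(\beta)\otimes\mathcal{C},
\]
where $\mathcal{C}$ is a Clifford superalgebra.
\end{Thm}

We need one feature of this isomorphism. On each $e(\BI)$, the elements $X_k$ become polynomials in
commuting nilpotent generators $\mathsf{y}_1,\dots,\mathsf{y}_n$. We have $x_k=\mathsf{y}_k$ if $i_k$ is
even. If $i_k$ is odd, then $x_k=C_k\mathsf{y}_k$, and $C_k$ anticommutes with $\mathsf{y}_k$ and commutes
with the other $\mathsf{y}_j$. An element of $S^f_n$ commutes with these $C_k$, so it is a polynomial in
the $\mathsf{y}_k$ for $i_k$ even and the $\mathsf{y}_k^2=-x_k^2$ for $i_k$ odd. Therefore
\begin{align}\label{inD}
e^\dagger S^f_n\subseteq D_{\Lambda-\beta}\otimes1.
\end{align}

\section{Center calculations}\label{calc}

Throughout this section, $1$ and $-1$ are roots of $f$ of odd multiplicity. Equivalently, $\deg f=2r$
with $r\geq1$, and $f(0)=-1$.

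As in \cite{Br,Ruf}, we pass to an associated graded algebra. Here it still depends on $q$ and is not a
wreath product. We bound its cocenter by the cyclic shift method of Geck and
Pfeiffer~\cite[\S3.4]{GP}, which was adapted to Ariki-Koike algebras in \cite{HS3}. We then show that
the bound is attained by comparing all ranks $n$ at once, an idea also present in \cite{FG}.

\subsection{The associated graded superalgebra}
Filter $\MH_n$ by the number of factors $X_j^{\pm1}$, and put $\MG_n=\GR\MH_n$. For $a\in\Z$, let
$U_j^{[a]}$ be the symbol of $X_j^a$ in degree $|a|$. Thus $U_j^{[a]}U_j^{[b]}$ equals $U_j^{[a+b]}$ if
$ab\geq0$, and is zero otherwise. The formulas (\ref{easy})--(\ref{neg}) are homogeneous, so they hold
with $U_j^{[a]}$ in place of $X_j^a$. Put
\[
G_n=\MG_n/\langle U_1^{[r]}-U_1^{[-r]}\rangle,\qquad G_0=F.
\]
The symbol of $X_1^{-r}f(X_1)$ is $U_1^{[r]}-U_1^{[-r]}$, so $G_n$ surjects onto $\GR\MH^f_n$.

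In $G_{n+1}$ we abbreviate $T_n$, $C_{n+1}$ and $U_{n+1}^{[a]}$ to $T$, $C$ and $U^{[a]}$. Let
\[
N_n=G_nTG_n+\sum_{|a|<r,\ c\in\{0,1\}}U^{[a]}C^cG_n,
\]
where the first term is omitted for $n=0$. The next lemma is a graded form of the Mackey decomposition
in \cite[\S3]{BK}.

\begin{Lem}\label{mackey}
\begin{enumerate}
\item $N_n$ is stable under left and right multiplication by $G_n$ and $C$. It contains
$U^{[r]}-U^{[-r]}$.
\item Let $n\geq1$. Then $U^{[a]}T^{-1}\in N_n$ for $-r<a\leq r$. Moreover $TN_{n-1}T\subseteq N_n$, and
\[
TU_n^{[a]}C_n^cT\equiv U^{[a]}C^c\pmod{N_n}\qquad(|a|\leq r).
\]
\item $G_n=\GR\MH^f_n$, and $G_{n+1}$ is a free right $G_n$-module. A basis consists of the
$U^{[a]}C^c$ with $-r<a\leq r$ and $c\in\{0,1\}$, together with the $g_iT$, where $\{g_i\}$ is a basis
of $G_n$ over $G_{n-1}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Until (3) is proved, $G_n$ stands for its image in $G_{n+1}$. Stability follows from $CT=TC_n$ and
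(\ref{easy}). By (\ref{pos}) and (\ref{neg}), $N_n$ contains $U^{[a]}T^{-1}$ and $U^{[-a]}\TT$ for
$1\leq a\leq r$. Hence, for $|b|<r$, it contains $U^{[b]}T^{\pm1}$ and $U^{[b]}KT=C_nU^{[b]}TC_n$.

Now multiply (\ref{pos}) on the right by $T$, and (\ref{neg}) on the right by $\TT^{-1}=T+\xi K-\xi$.
This gives the congruence in (2) for $c=0$ and $a\neq0$; for $a=0$ use $T^2=1+\xi T$. The case $c=1$
follows from $TU_n^{[a]}C_nT=CTU_n^{[-a]}T$. Since $T$ commutes with $G_{n-1}$, the congruence and the
braid relation give $TN_{n-1}T\subseteq N_n$. Induction on $n$ then gives $U^{[r]}-U^{[-r]}\in N_n$.

We claim that $\Sigma=N_n+U^{[r]}G_n+U^{[r]}CG_n$ is all of $G_{n+1}$. For $n=0$ this holds because
$U^{[\pm(r+1)]}=U^{[\pm1]}U^{[\mp r]}=0$. For $n\geq1$, the space $\Sigma$ is a $G_n$-bimodule. By (2) and
induction it contains $TG_nT$, and it contains $U^{[a]}C^cT=U^{[a]}TC_n^c$ for $-r<a\leq r$. So $\Sigma$
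is stable under right multiplication by $G_n$ and $T$, which generate $G_{n+1}$. The claim follows.

Thus the $4r(n+1)$ elements listed in (3) generate $G_{n+1}$ over $G_n$. On the other hand,
$\dim G_n\geq\dim\MH^f_n=(4r)^nn!$ for all $n$. So equality holds, and the generators form a basis.
\end{proof}

\subsection{A symmetrizing form}
Define $\epsilon_n:G_{n+1}\to G_n$ by
\[
\epsilon_n(N_n)=0,\qquad\epsilon_n(U^{[r]}g)=g,\qquad\epsilon_n(U^{[r]}Cg)=0\qquad(g\in G_n).
\]
It is an even $G_n$-bimodule map of degree $-r$. By Lemma \ref{mackey},
\begin{align}\label{TgT}
\epsilon_n(U^{[\pm r]})=1,\qquad\epsilon_n(TgT)=\epsilon_{n-1}(g)\qquad(g\in G_n).
\end{align}
Put $t_n=\epsilon_0\epsilon_1\cdots\epsilon_{n-1}:G_n\to F$. It is even and is supported in degree $nr$.

\begin{Prop}\label{trace}
The form $t_n$ is non-degenerate and satisfies $t_n(gh)=t_n(hg)$. The supercenter $Z(G_n)$ is purely
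even, and $\epsilon_n(U^{[a]}C)=0$ for all $a\in\Z$.
\end{Prop}

\begin{proof}
The second sentence follows from the first. Indeed, if $z$ is odd and supercentral, then
$t_n(zg)=t_n(gz)=-t_n(zg)$ for all odd $g$, so $z=0$. The element $\epsilon_n(U^{[a]}C)$ is odd and
supercentral.

We assume the proposition for all ranks up to $n$, and prove its first sentence for $t=t_{n+1}$. The
identity $t(gh)=t(hg)$ holds for $g\in G_n$ because $\epsilon_n$ is a bimodule map. We check it for
three more elements $g$.

Let $g=C$. Both sides vanish for $h\in N_n+U^{[r]}G_n$. For $h=U^{[r]}Ch'$ with $h'\in G_n$, they are
$t_n(h')$ and $(-1)^{|h'|}t_n(h')$. These agree since $t_n$ is even.

Let $g=U^{[1]}$. It commutes with $h\in U^{[a]}G_n$, and both sides vanish for $h\in U^{[a]}CG_n$. For
$h\in G_nTG_n$, use
\[
\epsilon_n(U^{[1]}T)=\xi\epsilon_n(U^{[1]})=\epsilon_n(TU^{[1]}),
\]
which follows from (\ref{easy}) and (\ref{pos}). As $U^{[-1]}=CU^{[1]}C$, the identity now holds for all
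$g=U^{[a]}C^c$.

Let $g=T$. For $h=U^{[a]}C^ch'$ with $h'\in G_n$, the previous cases show that both sides equal
$t(h'TU^{[a]}C^c)$. For $h=h_1Th_2$ with $h_1,h_2\in G_n$, both sides equal
$t_{n-1}(\epsilon_{n-1}(h_1)\epsilon_{n-1}(h_2))$ by (\ref{TgT}). Hence $t$ is a trace.

Suppose that $t(G_{n+1}h)=0$. Then $\epsilon_n(G_{n+1}h)=0$, because $t_n$ is non-degenerate. Write
\[
h=\sum_{-r<a\leq r,\ c}U^{[a]}C^ch_{a,c}+\sum_ig_iT^{-1}h_i\qquad(h_{a,c},h_i\in G_n).
\]
If some $h_{a,c}$ is non-zero, choose one with $|a|$ maximal. Put $a'=r-a$ if $a\geq0$, and $a'=-r-a$
if $a<0$. Then $-r<a'\leq r$, so left multiplication by $C^cU^{[a']}$ sends the second sum into $N_n$.
For $b\ne a$ with $-r<b\leq r$ and $|b|\leq|a|$, the product $U^{[a']}U^{[b]}$ is zero or has degree
less than $r$. Hence $h_{a,c}=\epsilon_n(C^cU^{[a']}h)=0$, a contradiction.

So all $h_{a,c}$ vanish. By (\ref{TgT}), we now have
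$\sum_i\epsilon_{n-1}(gg_i)h_i=\epsilon_n(Tgh)=0$ for all $g\in G_n$. The map
$g\mapsto(\epsilon_{n-1}(gg_i))_i$ is injective because $t_n$ is non-degenerate, so it is bijective by
dimension. Thus all $h_i$ vanish.
\end{proof}

Consequently $t_n$ identifies $Z(G_n)$ with the dual of the even part of $G_n/[G_n,G_n]$.

\subsection{A spanning set for the cocenter}
Put $Y_j(a)=T_{j-1}\cdots T_1U_1^{[a]}T_1\cdots T_{j-1}$ for $a\ne0$, and $Y_j(0)=1$.

\begin{Def}
The \emph{cycle} of type $(k,a)$ on the interval $\{m+1,\dots,m+k\}$ is
$Y_{m+1}(a)T_{m+1}\cdots T_{m+k-1}$. Its \emph{weight} is $kr-a$. The type is \emph{admissible} if $k$ is
odd and $0\leq a\leq r$, or if $k$ is even and $0<a<r$.

A \emph{standard product} in $G_n$ is a product of admissible cycles on consecutive intervals covering
$\{1,\dots,n\}$, in the following order. The cycles with $a>0$ come first, by increasing $k$, and for
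equal $k$ by decreasing $a$. The cycles with $a=0$ follow, by increasing $k$.
\end{Def}

Every non-negative integer is the weight of exactly one admissible type, and weight $0$ belongs to
$(1,r)$. A standard product of total weight $m$ has degree $nr-m$.

\begin{Prop}\label{span}
The standard products span the even part of $G_n/[G_n,G_n]$.
\end{Prop}

\begin{proof}
A \emph{word} is a product of letters $C_j$, $T_i$ and $U_1^{[a]}$ with $a\ne0$. Its \emph{length} is the
number of letters other than the $C_j$. The words span $G_n$. For words of a given length, we write
$\approx$ for equality modulo shorter words, and $\sim$ for equality modulo shorter words and
commutators. By induction on length, it suffices to show that every even word is $\sim0$ or is $\sim$
to a standard product up to sign.

\emph{Step 1: relations.} We have $T_iC_j\approx C_{s_i(j)}T_i$, $T_i^2\approx0$ and
$U_1^{[a]}U_1^{[b]}\approx0$. We claim that
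\begin{align}\label{four}
U_1^{[a]}T_1U_1^{[b]}T_1\approx T_1U_1^{[b]}T_1U_1^{[a]}\qquad(a,b\neq0);
\end{align}
compare \cite{BM}. Let $M$ be the span of the words in $C_1$, $C_2$, the $U_1^{[c]}$ and at most one
$T_1$. It is spanned by words of length at most $3$. Put $\Theta=T_1U_1^{[b]}T_1$. From
$X_2=\TT_1X_1T_1$ we get
\[
\TT_1^{-1}X_1^b\TT_1X_1=X_1T_1X_1^bT_1^{-1}
\]
in $\MH_n$, and hence $[U_1^{[1]},\Theta]\in M$. Since $C_1\Theta C_1-\Theta\in M$, conjugation by $C_1$
gives $[U_1^{[-1]},\Theta]\in M$. The Leibniz rule proves (\ref{four}).

Delete the $C_j$ from a word and replace each $U_1^{[a]}$ by $s_0$. The result is an expression in the
Weyl group of type $B_n$, and all braid moves on it lift modulo shorter words. In particular, the word
is $\approx0$ if the expression is not reduced. Note also that $Y_j(a)$ commutes with $T_i$ for
$i\ne j-1,j$. Modulo shorter words, it commutes with the words in $G_{j-1}$ and with $C_i$ for $i\ne j$,
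and $C_jY_j(a)\approx Y_j(-a)C_j$.

\emph{Step 2: reduction to cycles.} Consider a word $c\,g\,T_j\cdots T_{k-1}B$. Here $j\leq k$, $c$ is a
Clifford monomial, $g$ is a word in $G_j$ without Clifford letters, and $B$ is a product of cycles
covering $\{k+1,\dots,n\}$. Up to sign and shorter words, every word has this form with $j=k=n$.

The minimal coset representatives for $B_{j-1}\subset B_j$ show that $g\approx0$, or
$g\approx g_1Y_j(a)$, or $g\approx g_1T_{j-1}g_2$, with words $g_1,g_2$ in $G_{j-1}$. In the second case,
add the cycle $Y_j(a)T_j\cdots T_{k-1}$ to $B$ and replace both $j$ and $k$ by $j-1$. In the third case,
commute $g_2$ to the right end and shift it cyclically to the left end; this replaces $j$ by $j-1$.
We arrive at $0$ or at $\pm(c_1B_1)\cdots(c_sB_s)$, where the $B_j$ are cycles and $c_j$ is a Clifford
monomial on the interval of $B_j$.

\emph{Step 3: Clifford letters.} The factors $c_jB_j$ supercommute modulo shorter words. If one of them
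is odd, so is the product of the others. A cyclic shift then shows that the word is $\sim$ to its
negative, hence $\sim0$. So we may assume that all $c_j$ are even.

If $i$ and $i+1$ lie in the interval of $B_j$, conjugation by $C_i$ multiplies $c_j$ by $\pm C_iC_{i+1}$
and changes nothing else, modulo shorter words. Thus we may assume that all $c_j=1$. Conjugation by the
product of all $C_i$ on the interval of a cycle of type $(k,a)$ replaces this cycle by $(-1)^{k-1}$
times the cycle of type $(k,-a)$. As $U_1^{[r]}=U_1^{[-r]}$ and $U_1^{[a]}=0$ for $|a|>r$, we may
assume that all types are admissible.

\emph{Step 4: ordering.} Consider adjacent cycles of types $(k,a)$ and $(l,a')$ on
$\{m+1,\dots,m+p\}$, where $p=k+l$. We show that if they are out of order, then they can be interchanged
or the whole word is $\sim0$. Write $T_i$ for $T_{m+i}$, and put
\[
\pi_j=Y_{m+1}(a)T_1\cdots T_{j-1},\qquad\pi'=Y_{m+1}(a')T_1\cdots T_{p-1}.
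\]
The other cycles commute with $T_1,\dots,T_{p-1}$, and they commute with $\pi_j$ and $\pi'$ modulo
shorter words. So we may suppress them and still make cyclic shifts. We have
\[
\pi_jT_i=T_{i+1}\pi_j\ \ (i\leq j-2),\qquad\pi'T_i=T_{i+1}\pi'\ \ (i\leq p-2),\qquad\pi'T_{p-1}\approx0.
\]

If $a=a'=0$, the two cycles are interchanged by conjugation with $T_w$, where $w$ is the shortest
permutation exchanging the two intervals.

If $a=0<a'$, the product of the two cycles is $\Delta\pi'$, where
$\Delta=T_k\cdots T_2T_1T_2\cdots T_k$. Shifting $\Delta$ cyclically and moving it back through $\pi'$
raises all its indices by one. After $l-1$ such moves $\Delta$ begins with $T_{p-1}$, and then
$\Delta\pi'\sim\pi'\Delta\approx0$.

Finally let $a,a'>0$ and $k\geq l$. Put $P(j,i)=\pi_jT_iT_{i-1}\cdots T_1\pi'$ for $i+j=2k$ and
$k<j\leq p$. The product of the two cycles is $P(k+1,k-1)$. For $i\geq1$ and $h=i,i+2,\dots,j-2$, we
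have
\[
\pi_jT_hT_{i-1}\cdots T_1\pi'\sim\pi_jT_{i-1}\cdots T_1\pi'T_{h+1}.
\]
The right hand side equals $\pi_jT_{h+2}T_{i-1}\cdots T_1\pi'$ if $h<p-2$, and is $\approx0$ if
$h=p-2$. Hence $P(j,i)\sim P(j+1,i-1)$ if $j<p$, while $P(p,i)\sim0$. If $k>l$, the product is therefore
$\sim P(p,k-l)\sim0$. If $k=l$, it is $\sim\pi_p\pi'\sim\pi'\pi_p$, which is symmetric in $a$ and $a'$.
\end{proof}

\subsection{The pairing with symmetric functions}
Let $\SYM=\bigoplus_m\SYM_m$ be the ring of symmetric functions over $F$, and put
$y_j=U_j^{[1]}+U_j^{[-1]}$. For $s\in\SYM$, the element $s(y_1,\dots,y_n)$ is central in $G_n$. A
standard product $B\in G_n$ of weight $m$ defines a functional on $\SYM_m$ by
\[
\phi_B(s)=t_n(B\,s(y_1,\dots,y_n)).
\]
Let $B^+\in G_{n+1}$ be the standard product with one more cycle of type $(1,r)$.

\begin{Lem}\label{stable}
We have $\phi_{B^+}=\phi_B$.
\end{Lem}

\begin{proof}
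Let $\SH:\MG_n\to G_{n+1}$ be the homomorphism which raises all indices by one. The element
$\omega=U_1^{[r]}=U_1^{[-r]}$ commutes with $C_1$ and with the image of $\SH$. It kills $U_1^{[a]}$ for
$a\ne0$. So (\ref{pos}) and (\ref{neg}) give, for $a\geq1$,
\begin{align}\label{omega}
\omega U_2^{[a]}=\omega T_1U_1^{[a]}T_1,\qquad\omega U_2^{[-a]}=\omega T_1U_1^{[-a]}\TT_1^{-1}.
\end{align}
The first formula shows that $B^+=\omega\SH(B)$, where $B$ is regarded as a word in $\MG_n$. We also
have $\omega s(y_1,\dots,y_{n+1})=\omega\SH(s(y_1,\dots,y_n))$. It therefore suffices to prove that the
functional $t'(h)=t_{n+1}(\omega\SH(h))$ on $\MG_n$ is the pull-back of $t_n$. This is clear for $n=0$.

The functional $t'$ is a trace. By (\ref{omega}),
\[
t'\big((U_1^{[r]}-U_1^{[-r]})h\big)=\xi\,t_{n+1}\big(\omega T_1\omega(1-C_1C_2)\SH(h)\big).
\]
This vanishes: shift the first $\omega$ to the right end and use $\omega^2=0$. So $t'$ is an even trace
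on $G_n$ supported in degree $nr$. By Proposition \ref{span}, such a trace is determined by its value on
$B_0=Y_1(r)\cdots Y_n(r)$. By (\ref{TgT}), we have $t_n(B_0)=1$ and $t'(B_0)=t_{n+1}(B_0^+)=1$.
\end{proof}

Thus $\phi_B$ depends only on the partition $\kappa$ of $m$ formed by the non-zero weights of the cycles
of $B$. We denote it by $\phi_\kappa$. For fixed $n$, distinct standard products give distinct
partitions.

\begin{Lem}\label{implies}
If $\SYM_m\to G_n$ is injective for one $n$, then for every $n$ the standard products of weight $m$ are
linearly independent in $G_n/[G_n,G_n]$, and $\SYM_m\to Z(G_n)_m$ is surjective.
\end{Lem}

\begin{proof}
By the hypothesis and Propositions \ref{trace} and \ref{span}, the $\phi_\kappa$ span the dual of
$\SYM_m$. They are indexed by the partitions of $m$, so they are linearly independent. Hence, for every
$n$, the even part of $G_n/[G_n,G_n]$ in degree $nr-m$ has the standard products as a basis and embeds
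in the dual of $\SYM_m$. Dualizing gives the surjectivity.
\end{proof}

It remains to prove the injectivity. Let $\MR=\bigoplus_{a\in\Z}\SYM\cdot\,U^{[a]}$, where the formal
symbols $U^{[a]}$ have degree $|a|$ and multiply as before. Define $\EV_n:\MR\to G_{n+1}$ by
\[
\EV_n(sU^{[a]})=s(y_1,\dots,y_n)U_{n+1}^{[a]}.
\]
Let $\theta$ be the graded automorphism of $\MR$ which fixes each $U^{[a]}$ and adjoins the variable
$y=U^{[1]}+U^{[-1]}$ to a symmetric function. On elementary symmetric functions it is given by
$e_k\mapsto e_k+ye_{k-1}$. Thus $\EV_n\theta(sU^{[a]})=s(y_1,\dots,y_{n+1})U_{n+1}^{[a]}$. The formula
(\ref{curl}) below is an analogue of the curl relation in the quantum Heisenberg category~\cite{BSW}.

\begin{Prop}\label{injective}
For each $m$, the map $\EV_n$ is injective on $\MR_m$ for all large $n$.
\end{Prop}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. Let $m>0$, and let $n$ be so large that
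$\EV_{n-1}$ and $\EV_n$ are injective in degrees less than $m$.

For $r\leq|b|\leq m$, the element $\epsilon_n(U^{[b]})$ is central in $G_n$ and has degree $|b|-r<m$. By
Lemma \ref{implies} and induction, it equals $\sigma_b(y_1,\dots,y_n)$ for some $\sigma_b\in\SYM_{|b|-r}$.
Here $\sigma_{\pm r}=1$. By Proposition \ref{trace}, $\epsilon_n$ kills the terms containing $K$ in
(\ref{pos}) and (\ref{neg}). So for $0\leq a\leq m$ we obtain
\begin{align}\label{curl}
\epsilon_n(U^{[a]}T)=\xi\sum_{b=r}^{a}\sigma_bU_n^{[a-b]},\qquad
\epsilon_n(U^{[-a]}T)=-\xi\sum_{b=r}^{a-1}\sigma_{-b}U_n^{[b-a]},
\end{align}
where the $\sigma$'s are evaluated at $y_1,\dots,y_n$.

Let $p=\sum_as_aU^{[a]}\in\MR_m$ satisfy $\EV_n(p)=0$. By (\ref{curl}), we have
$0=\epsilon_n(\EV_n(p)T)=\xi\EV_{n-1}\theta(p')$, where
\[
p'=\sum_{a\geq r}\sum_{b=r}^{a}s_a\sigma_bU^{[a-b]}
-\sum_{a>r}\sum_{b=r}^{a-1}s_{-a}\sigma_{-b}U^{[b-a]}\in\MR_{m-r}.
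\]
Hence $p'=0$. Looking at the highest and the lowest exponent in $p'$, we see that $s_a=0$ unless
$-r\leq a<r$. By Lemma \ref{mackey}, the $U^{[a]}$ with $-r\leq a<r$ are linearly independent over
$G_n$. So $s_a(y_1,\dots,y_n)=0$ for all $a$. For $a\ne0$ the degree of $s_a$ is less than $m$, so
$s_a=0$. We have shown that, for all large $n$,
\begin{align}\label{kernel}
\MR_m\cap\ker\EV_n\subseteq\SYM_m.
\end{align}

Now suppose that $s\in\SYM_m$ and $s(y_1,\dots,y_{n+1})=0$. Then $\theta(s)\in\ker\EV_n$, so $\theta(s)$
does not involve $y$ by (\ref{kernel}). Expanding $s$ in monomial symmetric functions, we get $s=0$.
Together with (\ref{kernel}) for $n+1$, this shows that $\EV_{n+1}$ is injective on $\MR_m$.
\end{proof}

\begin{Thm}\label{odd_case}
If $\deg f=2r$ and $f(0)=-1$, then $Z(\MH^f_n)=S^f_n$. Its dimension is the number of standard products
in $G_n$.
\end{Thm}

\begin{proof}
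By Lemma \ref{implies} and Proposition \ref{injective}, $Z(G_n)$ consists of the symmetric polynomials
in $y_1,\dots,y_n$ and has the stated dimension. Since $G_n=\GR\MH^f_n$, it follows that
\[
Z(G_n)\subseteq\GR S^f_n\subseteq\GR Z(\MH^f_n)\subseteq Z(G_n).\qedhere
\]
\end{proof}

\section{Blocks and centers of Hecke-Clifford superalgebras}\label{final}

We use the notation of \S\ref{kkt_section}.

\subsection{Blocks}

\begin{proof}[Proof of Theorem \ref{main} (1)]
An element of $R^\Lambda(\beta)\otimes\mathcal{C}$ which supercommutes with $\mathcal{C}$ lies in
$R^\Lambda(\beta)\otimes1$. So Theorem \ref{kkt} identifies the even center of $\MH^f_n[\beta]$ with that
of $R^\Lambda(\beta)$. By Theorem \ref{degree0}, each non-zero $\MH^f_n[\beta]$ is a single block.
\end{proof}

\subsection{Centers}

\begin{proof}[Proof of Theorem \ref{main} (2) and (3)]
There are $r+1$ admissible types $(k,a)$ for each odd $k$, and $r-1$ for each even $k$. So (3) follows
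from Theorem \ref{odd_case}.

Assume the condition in (2). Let $f'$ be the product of $f$ and the factors $X-\varepsilon$ for those
$\varepsilon$ which are not linked to $f$. Then Theorem \ref{odd_case} applies to $f'$.

Suppose that $\MH^f_n[\beta]\ne0$. Then $\Lambda-\beta$ is a weight, so $\beta$ is supported on the
components of $I$ on which $\Lambda$ is non-zero. In particular, $2\varepsilon\notin\SUPP\beta$ if
$\varepsilon$ is not linked to $f$. For such $\varepsilon$, the element $X_1-\varepsilon$ is invertible in
$\MH^{f'}_n[\beta]$. Hence $\MH^{f'}_n[\beta]=\MH^f_n[\beta]$. Thus $\MH^f_n$ is a direct factor of
$\MH^{f'}_n$, and $Z(\MH^f_n)=S^f_n$.

Conversely, suppose that $\varepsilon$ is linked to $f$ and has even multiplicity, possibly zero. Put
$i=2\varepsilon$ and replace $I$ by the component of $i$. Then $\Lambda$ is non-zero on $I$, and $\nu_i$
is even for every weight $\nu$. By Theorem \ref{kkt} and (\ref{inD}), it suffices to find weights $\nu$
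which satisfy the hypotheses of Proposition \ref{extra} and for which the height of $\Lambda-\nu$ is
unbounded.

Since $I$ is connected, the orbit $W\alpha_i$ spans the root lattice over $\Q$. So there is
$\eta\in W\Lambda$ with $\eta_i>0$. Then $\mu=\eta-\alpha_i$ is a weight, and $\DF(\mu)=\eta_i-1$ is odd.

The orbit $W\alpha_i$ contains positive roots $\gamma$ of arbitrarily large height with
$(\mu,\gamma)>0$. In the affine types, take $\gamma=\alpha_i+k\delta$ for suitable large
$k$~\cite[\S6.5]{Kac}; note that $\mu$ has positive level. In type $B_\infty$, number the vertices
$0,1,2,\dots$ starting from $i$, and take $\gamma=\gamma_k=\alpha_0+\cdots+\alpha_k$. For large $k$ we
have $(\mu,\gamma_k)=\sum_jd_j\Lambda_j>0$.

If the height of $\gamma$ is large, then $\mu+\gamma\not\leq\Lambda$. Choose $w\in W$ with
$w\gamma=\alpha_i$ and put $\nu=w\mu$. Then $\nu_i>0$, $\DF(\nu)$ is odd, and $\nu+\alpha_i$ is not a
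weight, as required. In the affine types, $\nu_i=(\mu,\gamma)$ is unbounded, and hence so is the height
of $\Lambda-\nu$. In type $B_\infty$, we may further reflect $\nu$ in $\gamma_k$ for large $k$. This fixes
$\alpha_i$ and makes the height arbitrarily large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{typeD}]
The weight space of weight $\lambda-\beta$ is the Grothendieck group of $\MH^\lambda_n[\beta]$, so (1)
follows from Theorem \ref{main} (1). We have $q(0)=2$ and $q(l-1)=-2$, so both $1$ and $-1$ are linked
to $f$. Hence (2) follows from Theorem \ref{main} (2).

For (3), label the vertices $0,\dots,l-1$, so that $\delta=\alpha_0+\cdots+\alpha_{l-1}$. Take $i=l-1$ and
\[
\nu=s_{l-2}\cdots s_1s_0(\Lambda_0-\delta)=\Lambda_0-2\delta+\alpha_{l-1}.
\]
This is a weight, with $\nu_i=2$ and $\DF(\nu)=1$. By (\ref{defect}) we have $\DF(\nu+\alpha_i)=-2$, so
$\nu+\alpha_i$ is not a weight. Proposition \ref{extra} and (\ref{inD}) give an even central element of
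$\MH^{\Lambda_0}_{2l}[2\delta]$ which is not a symmetric polynomial.
\end{proof}

\end{document}
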